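\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,mathptmx,hyperref}

\theoremstyle{definition}
\swapnumbers
\newtheorem{body}{}[section]
\newtheorem{corollary}[body]{Corollary}
\newtheorem{definition}[body]{Definition}
\newtheorem{lemma}[body]{Lemma}
\newtheorem{proposition}[body]{Proposition}
\newtheorem{theorem}[body]{Theorem}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\vz}{\vdash_{\mathcal{Z}}}
\newcommand{\vc}{\vdash_{\mathcal{C}}}

\title{Finite bases for second-order\\ intuitionistic connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two unary connectives, the Cantor--Bendixson coderivative and the complement of the perfect kernel, give quantifier-free definitions of all second-order intuitionistic connectives over Cantor space, Baire space and the rationals. The elimination is explicit, and shows that four axioms completely axiomatize the second-order intuitionistic propositional logic of these spaces. It also shows that the lattice of open subsets of Cantor space has a finitely axiomatizable first-order theory. In contrast, no family of connectives of bounded arity suffices over a metrizable space that contains a nondegenerate continuum, or in the pure second-order calculus. Thus a locally compact or $\sigma$-compact metrizable space admits a finite basis of connectives precisely if it is zero-dimensional.
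\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{body}
Propositional quantifiers create intuitionistic connectives that $\wedge,\vee,\to,\bot$ cannot express. We ask whether finitely many further connectives can express them all. In topological semantics, the answer depends on dimension. Over every ultrametrizable space, the two connectives
\[
\delta X \;:=\; \forall Y.\, Y\vee(Y\to X),\qquad
\pi X \;:=\; \forall Y.\,(X\to Y)\to(\delta Y\to Y)\to Y
\]
suffice to eliminate arbitrarily nested quantifiers. Over a metrizable space containing a nondegenerate continuum, even the family of all connectives of arity at most $k$ falls short, for every $k$.
\end{body}

\begin{body}
To eliminate the quantifier from $\exists Y.\Phi$ or $\forall Y.\Phi$, we proceed in three steps.
\begin{enumerate}
\item For each set $q$ of subformulae of $\Phi$ that could be the set of those true at a point, we describe, without using $Y$, a region where $q$ is allowed to occur.
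\item We show that no value of $Y$ makes $q$ occur outside its region.
\item We construct values of $Y$ that make $q$ occur on any prescribed discrete subset of its region.
\end{enumerate}
The third step needs only three existence principles, each expressible by one second-order sentence. The resulting equivalences are therefore derivable from three axioms. A fourth axiom, which excludes isolated points, yields a complete proof system for Cantor space.
\end{body}

\begin{body}\textbf{Background.}
Gabbay~\cite{gabbay} investigated new intuitionistic connectives, and Kreisel~\cite{kreisel} asked which quantified formulae provide them. Troelstra~\cite{troelstra} found that the answer for Kreisel's star connective depends on the space. Po\l acik~\cite{polacik98,polacik03} showed that topological quantifiers differ from the uniform interpolants of Pitts~\cite{pitts}, that existential quantifiers attain their values over Cantor space, and that Cantor space validates more than the pure calculus proves. Our starting point is the article of Kocsis~\cite{kocsis}, who proves the nondefinability of several connectives by analyzing their possible existential witnesses, and studies which stronger logics can define them. We treat all connectives at once.
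\end{body}

\begin{body}
The closest earlier results concern lattices of closed sets. Rabin~\cite{rabin} proved that this lattice has a decidable first-order theory for Cantor space. Gurevich~\cite{gurevich} proved that Cantor space, the rationals and the irrationals have elementarily equivalent lattices; see also Heindorf~\cite{heindorf}. It follows from their work that these three spaces share one decidable second-order logic, and we do not claim this fact as new. Our contributions are the finite basis, the finite axiomatizations, and the converse in positive dimension.
\end{body}

\begin{body}
Several ingredients come from elsewhere. The point-free Cantor--Bendixson analysis is due to Simmons~\cite{simmons}. Its logic was developed by Esakia, Jibladze and Pataraia~\cite{ejp,esakia}, and Kocsis~\cite{kocsis26} recently applied it to truth values in toposes. Induction over sets of subformulae is familiar from semantic proofs of uniform interpolation~\cite{gz,visser}. Our existence principles resemble the density and splitting axioms of Darni\`ere and Junker~\cite{dj}. The negative result adapts the use of Ramsey theory in multiparty communication, which goes back to Chandra, Furst and Lipton~\cite{cfl} and, for the Hales--Jewett theorem, to Tesson (see~\cite{shraibman}). Luosto~\cite{luosto} used Ramsey theory to obtain hierarchies of monadic generalized quantifiers.
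\end{body}

\begin{body}\textbf{Outline.}
The rest of this section fixes conventions. Section~\ref{sec:cb} develops the properties of $\delta$ and $\pi$ and introduces the axioms. Section~\ref{sec:qe} proves quantifier elimination (Theorem~\ref{thm:qe}). From it we obtain completeness (Corollary~\ref{cor:complete}), a decision procedure for ordinary quantifier-free definability over Cantor space (Corollary~\ref{cor:definable}), and the first-order axiomatization (Theorem~\ref{thm:fo}). Section~\ref{sec:continua} treats continua (Theorem~\ref{thm:continuum}), and deduces the characterization by dimension (Theorem~\ref{thm:dichotomy}) and the result for the pure calculus (Corollary~\ref{cor:regular}).
\end{body}

\subsection{Second-order propositional logic}

\begin{body}
Formulae are built from propositional variables by $\bot,\wedge,\vee,\to,\forall,\exists$, with the usual abbreviations $\top,\neg,\leftrightarrow$. Empty conjunctions are $\top$ and empty disjunctions are $\bot$. We write $\vdash$ for derivability in second-order intuitionistic propositional logic, in which quantifiers may be instantiated by arbitrary formulae; see~\cite{kocsis} for the rules. This calculus proves \textit{extensionality}: $P\leftrightarrow Q\vdash\varphi(P)\leftrightarrow\varphi(Q)$. Following~\cite{kocsis}, we call $\exists Y.\Phi$ a \textit{regular connective} when $\Phi$ contains no quantifiers.
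\end{body}

\begin{definition}
Let $B$ be a set of formulae, each regarded as a connective whose arguments are its free variables. A \textit{quantifier-free schema over $B$} is an expression built from variables using $\bot,\wedge,\vee,\to$ and the members of $B$. A \textit{$\delta\pi$-schema} is such a schema over $\{\delta,\pi\}$. When we speak of its subformulae, we treat $\delta$ and $\pi$ as primitive.
\end{definition}

\subsection{Semantic matters}

\begin{body}
Our metatheory is classical set theory with choice. In a topological space $\XX$, variables range over all open sets, and the ordinary connectives denote the Heyting operations. The quantifier $\exists$ denotes union, and $\forall$ denotes the interior of the intersection. We write $\val\varphi$ for the value of $\varphi$, and call $\varphi$ \textit{valid} if this value is always $\XX$. The calculus is sound for this semantics. A space is \textit{ultrametrizable} if an ultrametric induces its topology. Cantor space, Baire space and the rationals are examples.
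\end{body}

\begin{definition}
A set $B$ of formulae is a \textit{basis over $\XX$} if every formula is equivalent in $\XX$ to a quantifier-free schema over $B$. A \textit{connective on $\XX$} of arity $k\ge0$ is any $k$-ary operation $f$ on open sets that is \textit{local}: for open $V$, if $a_i\cap V=b_i\cap V$ for all $i$, then $f(\overline a)\cap V=f(\overline b)\cap V$.
\end{definition}

\begin{body}
By extensionality, each formula denotes a connective on $\XX$. Compositions of connectives are connectives. The definition also admits undefinable operations, and it admits every open set as a constant.
\end{body}

\section{Cantor--Bendixson connectives}\label{sec:cb}

\begin{body}
We want to reason about derivability using the language of point sets. We therefore work with a class of algebras that contains both the algebras of open sets and the Lindenbaum algebras of second-order theories.
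\end{body}

\subsection{Elementary properties}

\begin{definition}\label{def:cb}
A \textit{CB-algebra} is a Heyting algebra with unary operations $\delta,\pi$ such that
\begin{align}
&a\le\delta a, &&\delta(a\wedge b)=\delta a\wedge\delta b, &&\delta a\le b\vee(b\to a),\label{eq:delta}\\
&a\le\pi a, &&\delta\pi a\le\pi a, &&\pi a\wedge(a\to b)\wedge(\delta b\to b)\le b.\label{eq:pi}
\end{align}
\end{definition}

\begin{proposition}\label{prop:laws}
The calculus proves these laws for the formulae $\delta,\pi$ of Section~\ref{sec:intro}.
\end{proposition}
\begin{proof}
The first and last law in each row are immediate from the definitions. Distributivity shows that $\delta$ preserves conjunction. For the remaining law, assume $\delta\pi X$, $X\to Y$ and $\delta Y\to Y$. The last two assumptions give $\pi X\to Y$. By the definition of $\delta$, this turns $\delta\pi X$ into $\delta Y$, and $Y$ follows.
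\end{proof}

\begin{body}
Represent the lattice of a CB-algebra $H$ as a bounded lattice of subsets of a set $\XX$, for instance by prime filters. Call the members of $H$ \textit{open}, their complements \textit{closed}, and their differences $a\setminus b$ \textit{locally closed}. Finite unions of locally closed sets are \textit{constructible}; they form a Boolean algebra. All subsets considered in a CB-algebra will be constructible.

The least closed set containing $a\setminus b$ is $\XX\setminus(a\to b)$. Hence every constructible $A$ has a closure $\cl A$, and closure preserves finite unions. If $E=a\setminus b$, then $\cl E\setminus E=\cl E\setminus a$ is closed. For constructible $A$ and closed $C$, define the closed sets
\[
dA=\XX\setminus\delta(\XX\setminus\cl A),\qquad \ker C=\XX\setminus\pi(\XX\setminus C).
\]
Call $A$ \textit{crowded} if $A\subseteq dA$, and \textit{perfect} if it is closed and crowded. The empty set counts as perfect.
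\end{body}

\begin{lemma}\label{lem:calculus}
The following hold in every CB-algebra.
\begin{enumerate}
\item The operation $d$ preserves finite unions, and $\cl A=A\cup dA$.
\item For open $V$ we have $V\cap dA\subseteq d(V\cap A)$. In particular, the intersection of a crowded set with an open set is crowded.
\item The set $\ker C$ is a perfect subset of $C$, and contains every crowded subset of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two laws of (\ref{eq:delta}) give additivity and $dA\subseteq\cl A$. It suffices to prove $\cl A\subseteq A\cup dA$ for $A=a\setminus b$. The third law gives $\delta(a\to b)\le a\vee(a\to b)$. So a point of $\cl A\setminus dA$ lies in $a$, and it lies outside $b$ because $b\le a\to b$.

For the second claim, use $dA=d(V\cap A)\cup d(A\setminus V)$ and $d(A\setminus V)\subseteq\XX\setminus V$.

The first two laws of (\ref{eq:pi}) say that $\ker C$ is a perfect subset of $C$. If $A\subseteq C$ is crowded, then $\cl A=dA$, so $b=\XX\setminus\cl A$ satisfies $\delta b=b$ and $\XX\setminus C\subseteq b$. The last law of (\ref{eq:pi}) gives $\cl A\subseteq\ker C$.
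\end{proof}

\begin{body}\label{body:restrict}
The laws imply
\[
(a\to b)\wedge\delta a\le\delta((a\to b)\wedge a)\le\delta b,\qquad (a\to b)\wedge\pi a\le\pi b,
\]
where the second inequality follows by putting $\pi b$ for $b$ in (\ref{eq:pi}). Thus all $\delta\pi$-schemata are local. For open $V$, the map $a\mapsto a\cap V$ is consequently a homomorphism onto a CB-algebra of subsets of $V$. We call this \textit{restricting to $V$}. Values of schemata, closures, derivatives and kernels all commute with restriction.
\end{body}

\begin{body}\label{body:t1}
In the algebra of open sets of a $T_1$ space, $dA$ is the usual set of limit points of $A$. Since $A$ and its closure have the same limit points, it is enough to check this for closed $A=\XX\setminus a$. The points that are not limit points of $A$ form an open set contained in every $b\cup(b\to a)$, and hence in $\delta a$. Conversely, if $x\in\delta a$, then taking $b=\XX\setminus\{x\}$ shows that $x$ is not a limit point of $A$. Likewise, $\ker C$ is the usual perfect kernel.
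\end{body}

\subsection{The axioms}

\begin{definition}\label{def:axioms}
The logic $\mathcal Z$ extends the second-order calculus by the universal closures of the following formulae:
\begin{align*}
&\textbf{Red} &&\exists Y.\ (X_1\vee X_2)\to\big((Y\wedge X_1)\vee(\neg Y\wedge X_2)\big),\\[1ex]
&\textbf{Disc} &&\exists Y_1.\exists Y_2.\ (X_2\to Y_1\wedge Y_2)\wedge(X_1\to Y_1\vee Y_2)\\
& &&\qquad\wedge\textstyle\bigwedge_{i=1,2}\big(\delta(X_1\to Y_i)\leftrightarrow(X_1\vee(X_1\to X_2)\vee X_3)\big),\\[1ex]
&\textbf{Perf} &&\exists Y.\ (\delta Y\to Y)\wedge\big(Y\to(X_2\vee(X_2\to\pi X_1))\big)\\
& &&\qquad\wedge(\pi X_1\to Y)\wedge\big((Y\to\pi X_1)\to\pi X_1\big).
\end{align*}
The logic $\mathcal C$ extends $\mathcal Z$ by $\neg\delta\bot$, that is, by $\neg\forall Y.\,Y\vee\neg Y$. A CB-algebra is \textit{rich} if, for each of the three displayed formulae $\exists\overline Y.\,\eta(\overline X,\overline Y)$ and all $\overline a$, there exist $\overline b$ with $\eta(\overline a,\overline b)=1$. Restrictions of rich algebras are rich, since they are homomorphic images.
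\end{definition}

\begin{proposition}\label{prop:rich}
A CB-algebra is rich precisely if it has the following properties.
\begin{itemize}
\item[(R)] For open $U_1,\dots,U_m$ there are pairwise disjoint open $V_i\subseteq U_i$ with $\bigcup_iV_i=\bigcup_iU_i$.
\item[(D)] For locally closed $E$ and closed $N\subseteq\cl E\setminus E$, there are disjoint $D_1,D_2\subseteq E$ with $dD_1=dD_2=N$.
\item[(P)] For perfect $M$ and closed $F$, there is a perfect $P$ with
\[F\cap\cl(M\setminus F)\subseteq P\subseteq M\subseteq\cl(M\setminus P).\]
\end{itemize}
\end{proposition}
\begin{proof}
A witness $b$ for \textbf{Red} gives $V_1=b\cap U_1$ and $V_2=\neg b\cap U_2$. Conversely, $V_1$ is a witness. For larger $m$, first treat $U_1$ and $U_2\cup\dots\cup U_m$, then continue inside the second part.

Give the parameters of \textbf{Disc} values $a_1,a_2,a_3$, and put $E=a_1\setminus a_2$ and $N=\cl E\setminus(a_1\cup a_3)$. These are exactly the pairs considered in (D). Witnesses $b_i$ give the sets $D_i=a_1\setminus b_i$. Conversely, sets $D_i$ give the witnesses $b_i=\XX\setminus\cl D_i$, because $a_1\cap\cl D_i=a_1\cap(D_i\cup N)=D_i$.

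In \textbf{Perf}, let $M,F,P$ be the complements of the values of $\pi X_1,X_2,Y$. Then $M$ ranges over the perfect sets. The first conjunct says that $P$ is perfect, and the others state the three inclusions in order.
\end{proof}

\begin{proposition}\label{prop:sound}
The open sets of an ultrametrizable space form a rich algebra. Hence the space validates $\mathcal Z$, and it validates $\mathcal C$ if it has no isolated points.
\end{proposition}
\begin{proof}
(R) Around each point of $\bigcup_iU_i$, take the largest open ball of radius $2^{-n}$, $n\ge0$, that is contained in some $U_i$. In an ultrametric, these balls are pairwise equal or disjoint. Assign each ball to one $U_i$ containing it, and let $V_i$ be the union of the balls assigned to $U_i$.

(D) If $N$ is empty, take empty sets. Otherwise choose successively, for $n\ge1$, a maximal $1/n$-separated subset $A_n$ of
\[\{x\in E\setminus(A_1\cup\dots\cup A_{n-1}) : \dist(x,N)<1/n\}.\]
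No $A_n$ has a limit point. Let $D_1$ and $D_2$ be the unions over odd and even $n$. A point outside $N$ has a neighborhood meeting only finitely many $A_n$, so it is not a limit point of $D_i$. A point $x\in N$ lies in $\cl E$ but outside the closed set $A_1\cup\dots\cup A_{n-1}$, so maximality gives $\dist(x,A_n)<2/n$. Thus the limit points of $D_i$ form exactly $N$. In particular, $D_i=\cl D_i\setminus N$ is constructible.

(P) Work in the metric space $M$, which has no isolated points. We construct increasing closed nowhere dense sets $N_n$ and increasing open sets $U_n$, with $N_n\cap\cl U_n=\emptyset$. Start with $N_0=F\cap\cl(M\setminus F)$ and $U_0=\emptyset$. By (D), choose $D\subseteq M\setminus(N_n\cup\cl U_n)$ with $dD=N_n$, and put $N_{n+1}=N_n\cup D$. This set is closed. Its interior is crowded, hence contained in $dN_{n+1}=N_n$, and so is empty. Next choose a maximal $2^{-n}$-separated subset $A$ of $M\setminus N_{n+1}$. It is closed in $M$, so normality provides an open $U_{n+1}\supseteq U_n\cup A$ whose closure misses $N_{n+1}$.

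Now $P=\cl\bigcup_nN_n$ is perfect, since $N_n\subseteq dN_{n+1}$. It contains $N_0$ and misses the dense open set $\bigcup_nU_n$, as required. The last assertion of the proposition follows from \ref{body:t1}.
\end{proof}

\begin{lemma}\label{lem:distribute}
In a rich algebra, let $Z$ be closed, and let finitely many open sets $O_r$ cover $\XX\setminus Z$. Let $G_r\subseteq O_r$ be locally closed. Then $\XX\setminus Z$ is a disjoint union of open sets $V_r\subseteq O_r$ for which there exist $D_r\subseteq V_r\cap G_r$ with
\[dD_r=Z\cap\cl(G_r\setminus Z).\]
\end{lemma}
\begin{proof}
By (D), choose $D_r\subseteq G_r\setminus Z$ with the stated derivatives. We first make these sets disjoint. For $r\ne s$, put $I=D_r\cap D_s$. Since $dI\subseteq Z$, the set $I=\cl I\setminus Z$ is locally closed, and $dI=\cl I\setminus I$. By (D), there are disjoint $I',I''\subseteq I$ with derivative $dI$. Replace $D_r$ by $(D_r\setminus I)\cup I'$ and $D_s$ by $(D_s\setminus I)\cup I''$. The two sets shrink, become disjoint, and keep their derivatives. Repeat this for every pair.

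Each $Z\cup D_s$ is closed, so the sets $O_r\setminus(Z\cup\bigcup_{s\ne r}D_s)$ are open. Their union is $\XX\setminus Z$, and only the $r$th meets $D_r$. Apply (R) to them.
\end{proof}

\section{Quantifier elimination}\label{sec:qe}

\begin{theorem}\label{thm:qe}
From any second-order formula $\varphi$ one can compute a $\delta\pi$-schema $\varphi^*$, with no new free variables, such that $\vz\varphi\leftrightarrow\varphi^*$. In particular, $\{\delta,\pi\}$ is a basis over every ultrametrizable space, with the same translation for all of them.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:qe}}

\begin{body}
By extensionality, we can remove quantifiers from the inside out. So fix a $\delta\pi$-schema $\Phi(\overline X,Y)$, where $\overline X$ lists its variables other than $Y$, and let $\Sigma$ be its set of subformulae. We must treat $\exists Y.\Phi$ and $\forall Y.\Phi$.
\end{body}

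\begin{definition}\label{def:type}
A \textit{type} is a set $q\subseteq\Sigma$ that satisfies the following conditions whenever the compound formula concerned belongs to $\Sigma$:
\begin{itemize}
\item $\bot\notin q$, and membership in $q$ obeys the classical truth tables of $\wedge$ and $\vee$;
\item if $\alpha\to\beta$ and $\alpha$ belong to $q$, so does $\beta$;
\item if $\beta$ belongs to $q$, so do $\alpha\to\beta$, $\delta\beta$ and $\pi\beta$.
\end{itemize}
Put $q^+=q\cup\{\alpha:\delta\alpha\in q\}$. Write $q<r$ if $q^+\subseteq r$ and $q\ne r$. This is a strict partial order on the finite set of types, and $r\ge q$ means $r>q$ or $r=q$. The type $q$ is
\begin{itemize}
\item \textit{discrete} if $q^+\ne q$;
\item \textit{scattered} if $q^+=q$, but $\alpha\notin q$ for some $\pi\alpha\in q$;
\item \textit{free} otherwise.
\end{itemize}
\end{definition}

\begin{definition}
Formulae in $\Sigma\setminus q$ give rise to sets of types, the \textit{demands} of $q$:
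\begin{itemize}
\item $\alpha\to\beta$, provided $\alpha\notin q$, gives the \textit{implication demand} $\{r>q:\alpha\in r,\ \beta\notin r\}$;
\item $\delta\alpha$ gives the \textit{limit demand} $\{r>q:\alpha\notin r\}$;
\item $\pi\alpha$ gives the \textit{limit demand} $\{r>q:\pi\alpha\notin r\}$.
\end{itemize}
\end{definition}

\begin{body}
Informally, a point of type $q$ meets a demand $R$ if points with types in $R$ accumulate at it. Implication demands must be met. Limit demands may instead be waived, if the point lies in a crowded set of points of type $q$. Only free types permit this. The next definition records these requirements.
\end{body}

\begin{definition}\label{def:schemata}
By downward recursion on $<$, define $\delta\pi$-schemata in the variables $\overline X$ as follows. For a demand $R$ of $q$, put $u_R=\bigwedge_{r\in R}\delta(o_r\to l_r)$. Then put
\begin{align*}
s_q&=\textstyle\bigvee\{X_i:X_i\notin q\}\vee\bigvee\{u_R:R\text{ an implication demand of }q\},\\
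t_q&=s_q\vee\textstyle\bigvee\{u_R:R\text{ a limit demand of }q\},\\
l_q&=t_q\wedge\pi s_q\text{ if $q$ is free, and }t_q\text{ otherwise},\\
w_q&=\textstyle\bigvee_{r>q}o_r,\\
j_q&=\delta w_q,\ \pi w_q\text{ or }\top\text{, according as $q$ is discrete, scattered or free},\\
o_q&=\textstyle\bigwedge\{X_i:X_i\in q\}\wedge(l_q\to w_q)\wedge j_q.
\end{align*}
Finally, let $\Phi^\exists=\bigvee_{q\ni\Phi}o_q$ and $\Phi^\forall=\bigwedge_{q\not\ni\Phi}(o_q\to l_q)$.
\end{definition}

\begin{body}
Fix a CB-algebra and values $\overline a$ for $\overline X$. Let $O_q,W_q$ be the values of $o_q,w_q$, and let $S_q,T_q,L_q$ be the \textit{complements} of the values of $s_q,t_q,l_q$. The region allowed to $q$ is the locally closed set $G_q=O_q\cap L_q$. For a demand $R$ of $q$, put $G_R=\bigcup_{r\in R}G_r$. Then $G_R\subseteq W_q$ and $dG_R=\XX\setminus\val{u_R}$. Therefore
\[
S_q=\bigcap_{X_i\notin q}(\XX\setminus a_i)\cap\bigcap_{R\text{ implication}}dG_R,\qquad
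T_q=S_q\cap\bigcap_{R\text{ limit}}dG_R,
\]
and $L_q$ equals $T_q\cup\ker S_q$ for free $q$, and $T_q$ otherwise.

Once $Y$ receives a value $b$, each point $x$ has the type $\{\alpha\in\Sigma:x\in\val\alpha\}$.
\end{body}

\begin{lemma}[Necessity]\label{lem:nec}
For every value of $Y$, all points of type $q$ lie in $G_q$.
\end{lemma}
\begin{proof}
We use downward induction on $q$. Let $Z$ be the set of points of type $q$, and put $U_1=\val{\bigwedge q^+}$. The points of type $\ge q$ form the set $U=U_1\cup Z$. By (\ref{eq:delta}) we have $U_1\subseteq U\subseteq\delta U_1$. Hence
\[d(\XX\setminus U)\subseteq d(\XX\setminus U_1)=\XX\setminus\delta U_1\subseteq\XX\setminus U,\]
so $U$ is open. Restricting to it, we may assume $U=\XX$. Every formula in $q$ now holds everywhere. The set $\XX\setminus Z=\bigcup_{r>q}\val{\bigwedge r}$ is open, and lies in $W_q$ by induction. For a demand $R$, let $Z_R$ be the set of points with type in $R$. Induction also gives $Z_R\subseteq G_R$.

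If $R$ comes from $\alpha\to\beta$, then $\val\alpha\setminus\val\beta=Z_R$. So $Z\subseteq\cl Z_R\setminus Z_R\subseteq dG_R$. It follows that $Z\subseteq S_q$.

If $R$ comes from $\delta\alpha$, put $C=\XX\setminus\val\alpha$. If it comes from $\pi\alpha$, let $C$ be the perfect set $\XX\setminus\val{\pi\alpha}$. In both cases $Z\subseteq dC$ and $C\subseteq Z\cup Z_R$, so $Z\setminus dG_R\subseteq dZ$. By Lemma~\ref{lem:calculus}, the set $Z\setminus dG_R$ is crowded and lies in $\ker Z$. We conclude that
\[Z\subseteq T_q\cup\ker Z.\]

If $q$ is free, then $\ker Z\subseteq\ker S_q$. If $q$ is discrete, choose $\delta\alpha\in q$ with $\alpha\notin q$. Since $\val\alpha\subseteq\XX\setminus Z\subseteq W_q$ and $\val{\delta\alpha}=\XX$, we get $\ker Z\subseteq dZ=\emptyset$ and $\delta W_q=\XX$. If $q$ is scattered, the same argument with $\pi$ gives $\ker Z=\emptyset$ and $\pi W_q=\XX$.

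In all three cases $Z\subseteq L_q$ and $\val{j_q}=\XX$. Moreover $\val{l_q}\subseteq\XX\setminus Z\subseteq W_q$. Thus $O_q=\XX$ and $Z\subseteq G_q$.
\end{proof}

\begin{lemma}[Realization]\label{lem:real}
Suppose the algebra is rich. Let $V\subseteq O_q$ be open, and let $D\subseteq V\cap G_q$ satisfy $V\cap dD=\emptyset$. Then some value of $Y$ gives every point of $V$ a type $\ge q$, and every point of $D$ the type $q$.
\end{lemma}
\begin{proof}
We use downward induction on $q$, for all rich algebras simultaneously. Restricting to $V$, we may assume $V=O_q=\XX$ and $dD=\emptyset$. Then $a_i=\XX$ for $X_i\in q$, and $\val{j_q}=\XX$. The set
\[F=(\XX\setminus W_q)\cup D\]
is closed and contained in $L_q$.

\smallskip
\textit{Step 1: choosing the points of type $q$.}
If $q$ is not free, put $P=\emptyset$. If $q$ is free, obtain $P$ by applying (P) to $M=\ker S_q$ and $F$. Let $Z=F\cup P$. This is a closed subset of $S_q$, and $P\subseteq\ker Z$. We claim:
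\begin{itemize}
\item[(a)] $Z\subseteq\cl(G_R\setminus Z)$ for each implication demand $R$;
\item[(b)] $Z\subseteq\ker Z\cup\cl(G_R\setminus Z)$ for each limit demand $R$;
\item[(c)] $dZ=\emptyset$ if $q$ is discrete, and $\ker Z=\emptyset$ if $q$ is not free.
\end{itemize}
Since $G_R\subseteq W_q$, we have $G_R\subseteq(G_R\setminus Z)\cup D\cup P$. Taking derivatives gives
\begin{equation}\label{eq:survive}
dG_R\setminus P\subseteq\cl(G_R\setminus Z).
\end{equation}
For an implication demand, the closed set on the right therefore contains $S_q\setminus P$. It also contains $P$, because $P\subseteq\cl(S_q\setminus P)$. This proves (a).

For (b), by (\ref{eq:survive}) it suffices to show $Z\setminus\ker Z\subseteq T_q$. This is clear unless $q$ is free. In the free case $F\subseteq T_q\cup M$, so we need $F\cap M\subseteq\ker Z$. The part of $F\cap M$ inside $\cl(M\setminus F)$ lies in $P$. The remaining part is $M\setminus\cl(M\setminus F)$, a crowded subset of $F$. Both parts lie in $\ker Z$.

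For (c), note that $Z=F$. If $q$ is discrete, then $\val{j_q}=\XX$ gives $d(\XX\setminus W_q)=\emptyset$, so $\ker Z\subseteq dZ=\emptyset$. If $q$ is scattered, it gives $\ker(\XX\setminus W_q)=\emptyset$. The set $\ker Z\setminus D$ is a crowded subset of $\XX\setminus W_q$, hence empty. Thus $\ker Z\subseteq D$, and so $\ker Z\subseteq dD=\emptyset$.

\smallskip
\textit{Step 2: choosing the value of $Y$.}
The sets $O_r$ with $r>q$ cover $\XX\setminus Z$. Take $V_r$ and $D_r$ from Lemma~\ref{lem:distribute}. Since $dD_r\subseteq Z$ misses $V_r$, the induction hypothesis applies to $r,V_r,D_r$ and gives a value $b_r$. Define
\[b=\XX\ \text{ if }Y\in q,\qquad b=\textstyle\bigcup_{r>q}(b_r\cap V_r)\ \text{ otherwise}.\]
The values $b$ and $b_r$ agree on $V_r$. In the first case this holds because all types $\ge r$ contain $Y$. By locality, under $b$ the points of $V_r$ have types $\ge r$, and those of $D_r$ have type $r$. In particular, every formula in $q^+$ holds throughout $\XX\setminus Z$.

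For a demand $R$, put $D_R=\bigcup_{r\in R}D_r$. Then $dD_R=Z\cap\cl(G_R\setminus Z)$. So (a) gives $Z\subseteq dD_R$ for implication demands, and (b) gives $Z\subseteq\ker Z\cup dD_R$ for limit demands.

\smallskip
\textit{Step 3: checking the type on $Z$.}
We prove by induction on $\gamma\in\Sigma$ that $\val\gamma=\XX$ if $\gamma\in q$, and $\val\gamma\cap Z=\emptyset$ otherwise. For the variables, this follows from $Z\subseteq S_q$, $O_q=\XX$ and the choice of $b$. The cases $\bot,\wedge,\vee$ are immediate. Six cases remain. Where $\gamma$ gives rise to a demand, we call it $R$.
\begin{itemize}
\item $(\alpha\to\beta)\in q$. The inclusion $\val\alpha\subseteq\val\beta$ holds outside $Z$ by Step~2. It holds on $Z$ because $\alpha\notin q$ or $\beta\in q$.
\item $(\alpha\to\beta)\notin q$. Here $\beta\notin q$. If $\alpha\in q$, then $Z\subseteq\val\alpha\setminus\val\beta$. Otherwise $D_R\subseteq\val\alpha\setminus\val\beta$ and $Z\subseteq dD_R$. Either way, $Z\subseteq\cl(\val\alpha\setminus\val\beta)$.
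\item $\delta\alpha\in q$. The claim is clear if $\alpha\in q$. Otherwise $q$ is discrete and $\alpha\in q^+$. Then $\XX\setminus\val\alpha\subseteq Z$, and $dZ=\emptyset$ by (c).
\item $\delta\alpha\notin q$. Here $\alpha\notin q$, so $C=\XX\setminus\val\alpha$ contains $Z\cup D_R$. Hence $Z\subseteq\ker Z\cup dD_R\subseteq dC$.
\item $\pi\alpha\in q$. The claim is clear if $\alpha\in q$. Otherwise $q$ is not free. The set $\XX\setminus\val{\pi\alpha}$ is a perfect subset of $Z$, so it is empty by (c).
\item $\pi\alpha\notin q$. Again $C=\XX\setminus\val\alpha$ contains $Z$. The closed set $\ker C$ contains both $\ker Z$ and $D_R$, and hence contains $Z$.
\end{itemize}
Thus all points of $Z\supseteq D$ have type $q$, and all other points have larger types.
\end{proof}

\begin{proposition}\label{prop:max}
In a rich algebra, $\Phi^\exists(\overline a)$ is the greatest of the values $\Phi(\overline a,b)$.
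\end{proposition}
\begin{proof}
It is an upper bound by Lemma~\ref{lem:nec}. By (R), it is a disjoint union of open sets $V_q\subseteq O_q$, indexed by the types containing $\Phi$. Apply Lemma~\ref{lem:real} to each $V_q$, with $D=\emptyset$, to obtain $b_q$. By locality, $b=\bigcup_q(b_q\cap V_q)$ attains the bound.
\end{proof}

\begin{body}\label{body:henkin}
To return to derivability, we build a rich algebra by adding Henkin witnesses. Enlarge the language in $\omega$ stages. At each stage, for every axiom $\forall\overline X.\exists\overline Y.\eta$ of $\mathcal Z$ and every tuple $\overline\psi$ of formulae of the previous stage, introduce fresh variables $\overline Y'$ and the hypothesis $\eta(\overline\psi,\overline Y')$. Let $H$ consist of all formulae, modulo equivalence derivable in $\mathcal Z$ from finitely many of these hypotheses. It is a CB-algebra by Proposition~\ref{prop:laws}, and it is rich by construction.

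If a formula of the original language has class $1$ in $H$, then $\mathcal Z$ proves it. Indeed, we can discharge the hypotheses one at a time, latest stage first, using $\exists$-elimination and the corresponding axiom.
\end{body}

\begin{proposition}\label{prop:onestep}
We have $\vz(\exists Y.\Phi)\leftrightarrow\Phi^\exists$ and $\vz(\forall Y.\Phi)\leftrightarrow\Phi^\forall$.
\end{proposition}
\begin{proof}
Work in $H$, giving each variable its own class as value. Lemma~\ref{lem:nec} shows that $\val\Phi\subseteq\val{\Phi^\exists}$. It also shows that $\val{\Phi^\forall}\subseteq\val\Phi$, since $\val{\Phi^\forall}$ misses each $G_q$ with $\Phi\notin q$. By \ref{body:henkin} and the quantifier rules, $\exists Y.\Phi\vz\Phi^\exists$ and $\Phi^\forall\vz\forall Y.\Phi$.

By Proposition~\ref{prop:max}, the class of $\Phi^\exists$ is that of $\Phi(\overline X,\psi)$ for some formula $\psi$. It therefore lies below the class of $\exists Y.\Phi$, and $\Phi^\exists\vz\exists Y.\Phi$ follows.

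It remains to derive, for each type $q$ with $\Phi\notin q$, the formula
\[\chi=\big((\forall Y.\Phi)\wedge o_q\big)\to l_q.\]
Let $g$ be the class of $\forall Y.\Phi$. We must show that the locally closed set $E=g\cap G_q$ is empty. First observe:
\begin{equation}\label{eq:nodiscrete}
\text{if $D\subseteq E$ and $D\cap dD=\emptyset$, then $D=\emptyset$.}
\end{equation}
Indeed, Lemma~\ref{lem:real} with $V=O_q\setminus dD$ gives $b$ such that $D$ misses $\Phi(\overline a,b)$, whereas instantiation gives $D\subseteq g\subseteq\Phi(\overline a,b)$.

Let $y$ be the class of the variable $Y$, which is not free in $\chi$. By (D), the closed set $\cl(E\cap y)\setminus(E\cap y)$ equals $dD$ for some $D\subseteq E\cap y$. By (\ref{eq:nodiscrete}), $D$ is empty. Hence $\cl(E\cap y)\subseteq y$, which says that $Y\vee(Y\to\chi)$ has class $1$. This formula is thus a theorem of $\mathcal Z$, and generalization gives $\vz\delta\chi$. In other words, $dE=\emptyset$. Now (\ref{eq:nodiscrete}) applies to $E$ itself, so $E=\emptyset$.
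\end{proof}

\begin{body}
Definition~\ref{def:schemata} is effective and uses only the variables $\overline X$. Theorem~\ref{thm:qe} follows by iterating Proposition~\ref{prop:onestep} and applying Proposition~\ref{prop:sound}.
\end{body}

\subsection{Consequences}

\begin{corollary}[Completeness]\label{cor:complete}
Let $\XX$ be a nonempty ultrametrizable space without isolated points. A second-order formula is valid in $\XX$ precisely if $\mathcal C$ proves it. Moreover, $\mathcal C$ proves or refutes every sentence, and one can compute which.
\end{corollary}
\begin{proof}
In $\mathcal C$ we have $\delta\bot\leftrightarrow\bot$. Instantiating $Y$ by $\bot$ in the definition of $\pi$ then gives $\pi\bot\leftrightarrow\bot$. Both $\delta\top$ and $\pi\top$ are provable. So each variable-free $\delta\pi$-schema evaluates, provably, to $\top$ or $\bot$. By Theorem~\ref{thm:qe}, so does each sentence. Soundness is Proposition~\ref{prop:sound}, and it prevents the universal closure of a valid formula from evaluating to $\bot$.
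\end{proof}

\begin{body}
We can now answer the original definability question over Cantor space for every connective. Let $\varphi^\circ$ be the ordinary quantifier-free formula obtained from $\varphi^*$ by erasing all occurrences of the symbols $\delta$ and $\pi$.
\end{body}

\begin{corollary}\label{cor:definable}
A formula $\varphi$ is equivalent over Cantor space to a schema in $\bot,\wedge,\vee,\to$ precisely if $\vc\varphi\leftrightarrow\varphi^\circ$. In particular, this property of $\varphi$ is decidable.
\end{corollary}
\begin{proof}
Suppose such a schema $\psi$ defines $\varphi$. Let $\rho:2^\omega\times2^\omega\to2^\omega$ be the first projection. It is continuous, open and onto, so $\rho^{-1}$ is an embedding of Heyting algebras. Every open set in the image has perfect complement, and so is fixed by $\delta$ and $\pi$. Since $2^\omega\times2^\omega$ is a Cantor space,
\[\rho^{-1}\psi(\overline a)=\psi(\rho^{-1}\overline a)=\varphi^*(\rho^{-1}\overline a)=\rho^{-1}\varphi^\circ(\overline a).\]
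Hence $\varphi^\circ$ also defines $\varphi$. The remaining assertions follow from Corollary~\ref{cor:complete}.
\end{proof}

\subsection{Results in first-order logic}

\begin{body}
First-order formulae about the lattice of open sets can express global facts that no connective detects, such as the number of points in a closed set. It turns out that counting is all they add. A \textit{counting formula} asserts that a given Boolean combination of values of $\delta\pi$-schemata has at least $m$ points, for a fixed $m$.
\end{body}

\begin{theorem}\label{thm:fo}
The first-order theory of the CB-algebra of open subsets of Cantor space is axiomatized by the laws of rich CB-algebras together with:
\begin{enumerate}
\item $0\ne1$ and $\delta0=0$;
\item $\delta c=1$ for every coatom $c$;
\item if $a\not\le b$, then some coatom $c$ satisfies $b\le c$ and $a\not\le c$.
\end{enumerate}
In this theory, every formula is equivalent to a Boolean combination of counting formulae. The theory of the lattice of open sets alone is also finitely axiomatizable.
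\end{theorem}
\begin{proof}
The axioms hold in Cantor space, whose coatoms are the complements of points. In any model, $a\mapsto\{c\text{ a coatom}:a\not\le c\}$ is a bounded lattice embedding, by distributivity and axiom~3. Use this representation. Counting formulae are then first-order. Finite sets are closed, and have empty derivative by axiom~2. By axiom~1 there are infinitely many points.

We eliminate $\exists b$ from a Boolean combination of counting formulae in $\overline a,b$. The schemata involved partition $\XX$ into finitely many cells. After distributing over disjunctions, we may assume that each cell is required to have either exactly or at least some specified number of points. Equivalently, there exist distinct points $p_1,\dots,p_k$ such that each cell equals, or contains, a specified set of the $p_i$. Put $c_i=\XX\setminus\{p_i\}$. These conditions say that a certain constructible set is empty, so they amount to one equation $\Phi(\overline a,\overline c,b)=1$. By Proposition~\ref{prop:max}, it has a solution $b$ precisely if $\Phi^\exists(\overline a,\overline c)=1$.

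For a schema $t$, write $t$ also for $t(\overline a,\overline c)$, and put $t_0=t(\overline a,1,\dots,1)$. By locality, $t$ and $t_0$ agree outside $\{p_1,\dots,p_k\}$. Sets that differ finitely have the same derivative. Closed sets that differ finitely have the same kernel, because removing finitely many points from a perfect set leaves a crowded dense subset. Therefore $\delta t=\delta t_0$ and $\pi t=\pi t_0$, and
\[x\in(t\to t')\iff(x\notin t\text{ or }x\in t')\text{ and }x\in\delta(t_0\to t_0').\]
By induction, $x\in t$ is a Boolean combination of statements $x=p_i$ and $x\in s(\overline a)$, for schemata $s$. So our formula becomes a sentence of monadic first-order logic with equality about the points, with predicates $s(\overline a)$. By the classical elimination for monadic logic, it is a Boolean combination of counting formulae.

Variable-free schemata evaluate to $0$ or $1$, and there are infinitely many points. Hence the axioms decide every sentence. Finally, $\to$, $\delta$ and $\pi$ are first-order definable in the lattice of open sets: $\delta a$ is the infimum of the elements $b\vee(b\to a)$, and $\pi a$ is the least fixed point of $\delta$ above $a$. Substituting these definitions, and asserting that they define functions, gives finitely many axioms in the language of lattices.
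\end{proof}

\section{Connectives on continua}\label{sec:continua}

\begin{definition}
Fix $k\ge2$. A \textit{label} is a nonempty proper subset of $\{1,\dots,k+1\}$. The set $\Lambda$ of labels has $2^{k+1}-2>2^k$ elements. For $a\in\Lambda$, put $X_a^+=\bigwedge_{i\in a}X_i$ and $X_a^-=\bigvee_{i\notin a}X_i$, where $1\le i\le k+1$. Let $\Theta_k(X_0,\dots,X_{k+1})$ be obtained by existentially quantifying all the variables $Y_a$, $a\in\Lambda$, in
\[
\Big(\bigvee_{i=1}^{k+1}X_i\to X_0\vee\bigvee_aY_a\Big)\wedge\bigwedge_{a\ne b}(Y_a\wedge Y_b\to X_0)\wedge\bigwedge_a(Y_a\wedge X_a^+\to X_a^-).
\]
\end{definition}

\begin{theorem}\label{thm:continuum}
Let the metrizable space $\XX$ contain a nondegenerate continuum, that is, a compact connected set with more than one point. Then $\Theta_k$ does not denote a composition of connectives on $\XX$ of arity at most $k$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:continuum}}

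\begin{body}
We will label points in a sequence of small continua. The connective $\Theta_k$ detects whether infinitely many of them carry every label. At a labeled point, a $k$-ary connective receives only $k$ bits, so it must confuse two labels. Different connectives in a composition may confuse different pairs. We deceive them all at once using the Hales--Jewett theorem~\cite{hj}, in the following form. For a finite alphabet $\Gamma$ and a finite set of colors, there is $N$ such that every coloring of $\Gamma^N$ admits a word $u\in(\Gamma\cup\{*\})^N$, containing $*$, for which all the words $u[e]$, $e\in\Gamma$, have the same color. Here $u[e]$ results from replacing every $*$ by $e$.
\end{body}

\begin{definition}
A \textit{configuration} in a space $\XX$ consists of a point $x_0$ and pairwise disjoint infinite sets $K_0,K_1,\ldots$ not containing $x_0$, such that $S\cup\{x_0\}$ is closed whenever $S\subseteq\bigcup_jK_j$ meets each $K_j$ in a finite set. A \textit{labeling} is a function $w$ from such a set $S$ to $\Lambda$. It determines open sets
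\[U_i(w)=\XX\setminus\big(\{x_0\}\cup\{p\in S:i\notin w(p)\}\big),\qquad1\le i\le k+1.\]
Call $w$ \textit{full} if infinitely many $K_j$ carry all labels, and \textit{deficient} if none does. When each $X_i$ has value $U_i(w)$, we have
\begin{equation}\label{eq:labels}
\val{X_1\vee\dots\vee X_{k+1}}=\XX\setminus\{x_0\},\qquad\val{X_a^+}\setminus\val{X_a^-}=w^{-1}(a).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:hj}
Fix a configuration in any space. Let $g$ be a $(k+1)$-ary composition of connectives of arity at most $k$. Then there are a full labeling $w$ and a deficient labeling $w'$ such that $x_0$ lies in both or neither of $g(\overline U(w))$ and $g(\overline U(w'))$.
\end{lemma}
\begin{proof}
Choose a term for $g$, and let $\mathcal T$ be its finite set of subterms. Write $t[w]$ for the value of $t\in\mathcal T$ at $\overline U(w)$. Every point $x\ne x_0$ has a neighborhood that omits $x_0$ and all labeled points other than $x$. Locality therefore gives two facts. If $x\ne x_0$ is unlabeled, its membership in $t[w]$ is the same as for the empty labeling. If $p$ has label $a$, its membership in $t[w]$ is the same as for the one-point labeling $p\mapsto a$.

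Define the \textit{profile} of $p\in\bigcup_jK_j$ as $\{(t,a)\in\mathcal T\times\Lambda:p\in t[p\mapsto a]\}$. There are finitely many profiles, so some profile $\Pi$ occurs infinitely often in each of infinitely many $K_j$. Choose $j_0<j_1<\cdots$ and distinct points $p_{n,a}\in K_{j_n}$, for $a\in\Lambda$, all with profile $\Pi$. These points will be the domain of our labelings.

Let $\Gamma$ be the set of ordered pairs of distinct labels. Consider a subterm $t=f(t_1,\dots,t_m)$. Since $2^m\le2^k<|\Lambda|$, there is a pair $e(t)=(a,b)\in\Gamma$ such that
\begin{equation}\label{eq:confuse}
(t_i,a)\in\Pi\iff(t_i,b)\in\Pi\qquad\text{for }1\le i\le m.
\end{equation}
For $e=(a,b)\in\Gamma$, let $\sigma_e:\Lambda\to\Lambda$ send $b$ to $a$ and fix all other labels. Let $\sigma_*$ be the identity. A word $u=u_0\cdots u_{N-1}$ over $\Gamma\cup\{*\}$ determines the labeling
\[w_u(p_{n,a})=\sigma_{u_{n\bmod N}}(a).\]
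It is full if $u$ contains $*$, and deficient otherwise.

Give each word $u$ the color $\{t\in\mathcal T:x_0\in t[w_u]\}$. For suitable $N$, the Hales--Jewett theorem provides a word $u$ containing $*$ such that all $u[e]$ have one color. We claim that $u$ has this color too, and check its membership conditions by induction on $t$.

A variable belongs to no color. For $t=f(t_1,\dots,t_m)$, put $e=e(t)$ and compare $t_i[w_u]$ with $t_i[w_{u[e]}]$. These sets agree at $x_0$ by induction, at the labeled points by (\ref{eq:confuse}), and elsewhere by locality. So they are equal, and $t[w_u]=t[w_{u[e]}]$. This proves the claim. Take $w=w_u$ and $w'=w_{u[e]}$ for any $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuum}]
Every nonempty open subset of a nondegenerate metric continuum contains a nondegenerate subcontinuum~\cite[Chapter~V]{nadler}. Fix a point $x_0$ of the given continuum. Choose points of the continuum at distances $r_j>0$ from $x_0$, with $r_{j+1}<r_j/4$, and choose a nondegenerate subcontinuum $K_j$ in the open ball of radius $r_j/2$ around the $j$th point. This gives a configuration. The set $C=\{x_0\}\cup\bigcup_jK_j$ is closed, as is each $C\setminus K_j$. Give $X_0$ the value $\XX\setminus C$, and give the other $X_i$ the values $U_i(w)$.

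Suppose $w$ is deficient. Choose a label $a_j$ missing from $K_j$, and let $Y_a$ have the open value $(\XX\setminus C)\cup\bigcup\{K_j:a_j=a\}$. By (\ref{eq:labels}), all three conjuncts of $\Theta_k$ hold everywhere. So $x_0\in\val{\Theta_k}$.

Suppose $w$ is full and $x_0\in\val{\Theta_k}$. For some values of the $Y_a$, the three conjuncts hold on a neighborhood of $x_0$. This neighborhood contains a $K_j$ carrying all labels. By the first two conjuncts, the open sets $\val{Y_a}$ cover $K_j$ and are disjoint on it. As $K_j$ is connected, one $\val{Y_a}$ contains it. The third conjunct then fails at a point labeled $a$, a contradiction.

Thus $\Theta_k(\XX\setminus C,-,\dots,-)$ distinguishes all full labelings from all deficient ones at $x_0$. Since the constant $\XX\setminus C$ is a connective of arity $0$, Lemma~\ref{lem:hj} gives the result.
\end{proof}

\subsection{Consequences}

\begin{theorem}\label{thm:dichotomy}
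For a nonempty metrizable space $\XX$ that is locally compact or $\sigma$-compact, the following are equivalent:
\begin{enumerate}
\item $\XX$ is zero-dimensional, that is, has a base of clopen sets;
\item $\{\delta,\pi\}$ is a basis over $\XX$;
\item there is a finite basis over $\XX$;
\item for some $k$, every formula denotes a composition of connectives on $\XX$ of arity at most $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the following standard facts~\cite{engelking,degroot}. A compact metrizable space containing no nondegenerate continuum has covering dimension at most $0$. A metrizable space that is a countable union of closed sets of covering dimension at most $0$ again has this property. A locally compact metrizable space is a topological sum of $\sigma$-compact spaces. Finally, a metrizable space of covering dimension $0$ is ultrametrizable.

Hence $\XX$ either is ultrametrizable or contains a nondegenerate continuum. In the first case all four statements hold, by Theorem~\ref{thm:qe}. In the second case statement~1 fails, and statement~4 fails by Theorem~\ref{thm:continuum}. Statements 2 and 3 imply statement~4, so they fail as well.
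\end{proof}

\begin{body}
In particular, the real line has no finite basis. By soundness, neither has the pure calculus. For the calculus, a single existential quantifier already defeats every bound on arity.
\end{body}

\begin{corollary}\label{cor:regular}
For every $k$, some regular connective is not provably equivalent to any quantifier-free schema over the set of all second-order formulae with at most $k$ free variables.
\end{corollary}
\begin{proof}
We may assume $k\ge2$. With additional free variables $M_a$, $a\in\Lambda$, consider
\[\exists Y.\bigwedge_a\big(X_a^+\to X_a^-\vee\neg(Y\wedge M_a)\big)\wedge\big(X_a^+\wedge\neg Y\to X_a^-\big).\]
Form a poset from a least point $x_0$, disjoint infinite sets $K_j$ for $j\ge0$, and maximal points $m_{j,a}$. Apart from those involving $x_0$, the only strict inequalities are $p<m_{j,a}$ for $p\in K_j$. Take the upward closed sets as open. Then $x_0$ and the $K_j$ form a configuration. Give $M_a$ the value $\{m_{j,a}:j\ge0\}$, and give $X_i$ the value $U_i(w)$.

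By (\ref{eq:labels}), the connective holds at $x_0$ precisely if there is an open $b$ with this property: whenever $K_j$ carries the label $a$, the set $b$ omits $m_{j,a}$ but contains some $m_{j,a'}$. For deficient $w$, take $b=\{m_{j,a_j}:j\ge0\}$, with $a_j$ missing from $K_j$. For full $w$, no such $b$ exists. Lemma~\ref{lem:hj} and soundness finish the proof.
\end{proof}

\section{Future work}

\begin{body}
Our results leave open the metrizable spaces of positive dimension that contain no nondegenerate continuum, such as Erd\H{o}s space. We do not know whether one of them has a finite basis. It would also be useful to implement Definition~\ref{def:schemata}, and to extract sequent derivations from Lemmas~\ref{lem:nec} and~\ref{lem:real}, so that a proof assistant could check each elimination directly from the axioms of $\mathcal Z$.
\end{body}

\end{document}
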